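\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\RT}{R\mathbf{T}^*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Heis}{\mathcal{H}\mathit{eis}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Polynomial functors and a categorical\\ double centralizer theorem for Fock space}
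\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hong and Yacobi showed that, in characteristic $p>0$, the derived category of strict polynomial functors weakly categorifies the Fock space representation of $\widehat{\mathfrak{gl}}_p$. Their categorification consists of an action of $\widehat{\mathfrak{sl}}_p$ and a commuting weak action of the level $p$ Heisenberg algebra. We strengthen this in two ways. First, we construct a strong action. The Frobenius Heisenberg categories of the algebras $\Ext^*(I^{(r)},I^{(r)})$ act on the derived category and commute with one another, and those with $r\geq1$ together categorify the level $p$ Heisenberg action. Second, we prove a double centralizer theorem. In any bounded range of degrees, a bimodule functor commuting with the $\widehat{\mathfrak{sl}}_p$-action is built from tensor products with Frobenius twists and their adjoints, and a bimodule functor commuting with the Frobenius twists is built from the Kac-Moody functors.
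\end{abstract}

\section{Introduction}

A pair of commuting actions is most useful when each accounts for all the symmetries of the other. This is what happens in Schur-Weyl duality. It also happens on the algebra $B$ of symmetric functions, where the derived algebra $\g'$ of $\widehat{\mathfrak{sl}}_p$ commutes with a level $p$, or \emph{twisted}, Heisenberg algebra $H^{(1)}$. Together they make up the Fock space representation of $\widehat{\mathfrak{gl}}_p$, and after completion each generates the centralizer of the other.

The space $B$ is the complexified Grothendieck group of the category $\PP$ of strict polynomial functors over a field of characteristic $p$. Hong, Touz\'e and Yacobi \cite{HTY} lifted the action of $\g'$ to a categorical action in the sense of Chuang and Rouquier \cite{CR}, generated by two functors $\E$ and $\F$. Hong and Yacobi \cite{HY} then lifted the action of $H^{(1)}$ to $D^b(\PP)$, using the functors $\T_M$ of tensoring with a Frobenius twist $M$ and their adjoints $\RT_M$. They proved that these functors commute with the $\g'$-categorification and that certain of them satisfy the Heisenberg relations up to isomorphism \cite[Theorems 8.1, 8.3, 8.9]{HY}.

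Their theorem leaves two questions. The action of $H^{(1)}$ is weak: no monoidal category governs the natural transformations between the functors. Moreover, the theorem lifts the statement that the two actions commute, and does not address whether they are full centralizers. In this paper we answer both questions. The prime $p=2$ is allowed throughout.

In Section \ref{SecClassical} we recall the situation on $B$. In Section \ref{SecP} we set up the class of functors we work with, namely the endofunctors of $D^b(\PP)$ given by complexes of bimodules. We call these \emph{kernels}.

Section \ref{SecStrong} answers the first question. Let $I^{(r)}$ be the $r$-th Frobenius twist and let $A_r=\Ext^*(I^{(r)},I^{(r)})$. We prove that the Frobenius Heisenberg category of $A_r$ acts on $D^b(\PP)$, with creation functor $\T_{I^{(r)}}$, and that these actions commute for different $r$ (Theorem \ref{ThmStrong}). The case $r=0$ is the action of Khovanov's category found in \cite{HY}, which contains the $\g'$-categorification. The actions with $r\geq1$ generate exactly $H^{(1)}$ on the Grothendieck group. A single twist would not suffice, since in characteristic $p$ the symmetric groups have too few idempotents. The higher twists supply the missing operators.

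Sections \ref{SecCentG} and \ref{SecCentH} answer the second question. We show that, in any bounded range of degrees, every kernel commuting with the $\g'$-categorification is an iterated cone of shifts of functors $\T_M\RT_N$, where $M$ and $N$ are Frobenius twists (Theorem \ref{ThmCentG}). The proof identifies the left exact such functors with certain equivariant modules over a polynomial ring. It also shows that the functors $\T_{M^{(1)}}$ are the only exact ones, classifies the simple ones, and categorifies the whole integral centralizer of $\g'$ (Corollaries \ref{CorK}--\ref{CorSimple}). In the other direction, every kernel commuting with the twisted Heisenberg action, in the sense of Definition \ref{DefCommute}, is obtained in bounded degrees from the functors $\F^a\E^b$ by shifts, cones and direct summands (Theorem \ref{ThmCentH}). The Appendix contains two formal results on adjunctions.

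We rely on several earlier works. The Heisenberg categories originate with Khovanov \cite{Kh}, Cautis and Licata \cite{CL}, and Rosso and Savage \cite{RS}. We use Savage's presentation \cite{Sa}, which follows Brundan \cite{Br}. The algebras $A_r$ were computed by Friedlander and Suslin \cite{FS}. Cha\l upnik studied the subcategory generated by twists \cite{Ch1} and found the duality that yields our second adjunction \cite{Ch2}. Serre duality plays the same role in the Heisenberg actions on symmetric powers of categories of Gyenge, Koppensteiner and Logvinenko \cite{GKL}. The technique of applying Schur derivatives to equivariant modules, used in Section \ref{SecCentG}, is familiar from work of Sam and Snowden \cite{SS} and Ganapathy \cite{Ga}.

Analogues of the functors $\T_{M^{(1)}}$ for rational Cherednik algebras were constructed by Shan and Vasserot \cite{SV} and by Bezrukavnikov and Losev \cite{BL}. To our knowledge, neither an action of a Heisenberg category nor a description of the centralizers has been obtained for the twisted action, in their setting or in ours. Hone, Klein, Pauwels, Sherman, Yacobi and Zhang \cite{OTI} use semisimplification to construct other functors commuting with the categorical action on $\PP$. These are in general neither left nor right exact, and our classification does not concern them.

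\section{The classical picture}
\label{SecClassical}

Let $B_\Z$ be the ring of symmetric functions and $B=B_\Z\otimes\mathbb{C}$. The Schur functions $s_\lambda$ are an orthonormal basis for the standard bilinear form, and $b^*$ denotes the adjoint of multiplication by $b$. We write $\mathsf p_m$ for the power sums. Put $b^{(1)}(x_1,x_2,\dots)=b(x_1^p,x_2^p,\dots)$. These elements form the subalgebra $B^{(1)}=\mathbb{C}[\mathsf p_p,\mathsf p_{2p},\dots]$, and $H^{(1)}$ is the algebra generated by the operators $b^{(1)}$ and $(b^{(1)})^*$.

The Chevalley generators $e_i$ and $f_i$ of $\g'$ act on $B$ by removing and adding boxes of content $i$ modulo $p$, so they are mutually adjoint. They commute with $H^{(1)}$, and $B$ is the tensor product of the basic representation with $B^{(1)}$ (see \cite[Lemma 2.4]{HY} and the references there). In particular $B^{(1)}$ is the joint kernel of the $e_i$. We will categorify the following integral form of this fact.

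\begin{lemma}
\label{LemClassical}
The endomorphisms of $B_\Z$ commuting with $\g'$ are the sums
$$\sum_{\lambda,\mu}c_{\lambda\mu}\,s_\lambda^{(1)}(s_\mu^{(1)})^*,\qquad c_{\lambda\mu}\in\Z,$$
with finitely many nonzero terms for each $\mu$. The coefficients are unique.
\end{lemma}

\begin{proof}
Such sums commute with $\g'$. Conversely, suppose that $\phi$ commutes with $\g'$ and vanishes in degrees less than $n$. Use the form to regard its restriction to degree $n$ as an element of $B_\Z\otimes B_\Z$. This restriction has image killed by the $e_i$, and it kills the images of the $f_i$. So it lies in $B^{(1)}\otimes B^{(1)}$. The $s^{(1)}_\lambda$ are a basis of $B_\Z\cap B^{(1)}$. Hence there is a unique integer combination of the $s_\lambda^{(1)}(s_\mu^{(1)})^*$ with $p|\mu|=n$ that agrees with $\phi$ in degree $n$. Subtract it and continue.
\end{proof}

\section{Strict polynomial functors}
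\label{SecP}

From now on $k$ is an infinite field of characteristic $p>0$.

\subsection{The category $\PP$}

Let $\PP=\bigoplus_d\PP_d$ be the category of strict polynomial functors of finite degree. We write $I$, $\otimes^n$, $S^n$ and $\Gamma^n$ for the identity functor and the tensor, symmetric and divided powers, and $M^\sharp(V)=M(V^*)^*$ for the Kuhn dual. Put $M^{(r)}=M\circ I^{(r)}$. A \emph{twist} is a functor isomorphic to some $M^{(1)}$. We use the following standard facts.

\begin{enumerate}
\item[(P1)] Evaluation on $k^n$, for $n\geq d$, identifies $\PP_d$ with the polynomial $GL_n$-modules of degree $d$. These are the modules over a Schur algebra, which is split and has finite global dimension. The projective $\Gamma^\lambda=\bigotimes_i\Gamma^{\lambda_i}$ represents the $\lambda$-weight space. The functors $S^d(V\otimes\cdot)$ are injective and cogenerate $\PP_d$, and $\Hom(M,S^d(V\otimes\cdot))=M^\sharp(V)$ for $M\in\PP_d$. See \cite[\S\S2,3]{FS} and \cite[II.A]{J}.

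\item[(P2)] The simple objects $L_\lambda$ are indexed by partitions. If $\lambda$ is \emph{restricted}, meaning that all $\lambda_i-\lambda_{i+1}<p$, then $L_{\lambda+p\mu}\cong L_\lambda\otimes L_\mu^{(1)}$ \cite[II.3.17]{J}. The functor $\otimes^n$ is injective with endomorphism ring $k\mathfrak S_n$. Its indecomposable summands are the injective hulls of the restricted simples of degree $n$ \cite[\S6.4]{G}.

\item[(P3)] Characters identify $K_0(\PP)$ with $B_\Z$, the Euler form with the standard form, and $[M^{(1)}]$ with $[M]^{(1)}$ \cite[\S3.1]{HY}.

\item[(P4)] The algebra $A_r=\Ext^*(I^{(r)},I^{(r)})$ is $k[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$, with $y_i$ of degree $2p^{i-1}$ \cite[Theorem 4.10]{FS}. If $M$ and $N$ are homogeneous of positive degree, then $\Ext^*(I^{(r)},M\otimes N)=0$ (Pirashvili's lemma, \cite[Theorem 2.13]{FS}).
\end{enumerate}

For $M\in D^b(\PP)$ put $\T_M(N)=N\otimes M$. Its right adjoint is
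$$\RT_M(N)(V)=\RHom_\PP(M,N(V\oplus\cdot)).$$
By (P3), $[\RT_M]=[M]^*$. We put $\F=\T_I$ and $\E=\RT_I$. Thus $\E$ is exact, and $\E M(V)=M(V\oplus ke)_1$ is the part of weight one in the extra basis vector $e$.

\begin{lemma}
\label{LemTwist}
A functor $M\in\PP$ is a twist if and only if $\E M=0$.
\end{lemma}

\begin{proof}
The weights of a twist are divisible by $p$, so $\E$ kills it. Conversely, let $M\in\PP_d$ satisfy $\E M=0$, and take $n>d$. No weight of $M(k^n)$ has an entry equal to $1$. Let $v$ be a nonzero vector of weight $\nu$, and choose $j$ with $\nu_j=0$. For $i\neq j$ both matrix units $x_{ij},x_{ji}\in\mathfrak{gl}_n$ kill $v$, so $\nu_iv=[x_{ij},x_{ji}]v=0$. Hence all weights are divisible by $p$, and $\mathfrak{gl}_n$ acts by zero. The matrix coefficients of $M(k^n)$ then have vanishing partial derivatives, so they are polynomials in the $p$-th powers of the matrix entries. By (P1), $M$ is a twist.
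\end{proof}

\subsection{Kernels}

Let $\PP^{[2]}$ be the category of strict polynomial bifunctors, whose variables we always call $V$ and $W$. Its simple objects are the $L_\mu\boxtimes L_\lambda$. The exact functors $\Delta M(V,W)=M(V\oplus W)$ and $\nabla C(V)=C(V,V)$ are biadjoint. The counit $\nabla\Delta\to1$ is induced by addition, and the counit $\Delta\nabla\to1$ by the two projections of $V\oplus W$. We write $\partial_1$ and $\partial_2$ for $\E$ applied in the first and in the second variable.

Let $\KK_d$ be the bounded derived category of bifunctors that are homogeneous of degree $d$ in $V$. A \emph{kernel} is an object $\Phi=(\Phi_d)$ of $\KK=\prod_d\KK_d$. It acts on $M\in D^b(\PP_d)$ by
$$\Phi(M)(W)=\RHom_\PP(M^\sharp,\Phi_d(\cdot,W)).$$
We write $\KK_{\leq d}=\prod_{n\leq d}\KK_n$.

By (P1), this is the usual formalism of derived bimodules over algebras of finite global dimension, and it has the usual properties. The category $\KK$ is monoidal and idempotent complete. The kernel $\Phi\Psi$ is obtained by applying $\Phi$ to $\Psi(V,\cdot)$, and the unit is the symmetric algebra
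$$\OO(V,W)=S(V\otimes W).$$
A morphism of kernels is invertible if it is invertible on every object of $D^b(\PP)$. A kernel that shifts degrees by a fixed amount has both adjoints in $\KK$. The kernels concentrated in cohomological degree zero form an abelian category $\KK^\heartsuit$. It is equivalent to the category of left exact $k$-linear endofunctors of $\PP$, which act through their right derived functors.

Multiplication in $\OO$ gives isomorphisms $V\otimes\OO\cong\partial_2\OO$ and $W\otimes\OO\cong\partial_1\OO$. Therefore
\begin{equation}
\label{EqFour}
\F\Phi=W\otimes\Phi,\qquad \E\Phi=\partial_2\Phi,\qquad \Phi\E=V\otimes\Phi,\qquad \Phi\F=\partial_1\Phi .
\end{equation}
Similarly, $\OO(V,W\oplus\cdot)=\OO(V,W)\otimes S(V\otimes\cdot)$. So for $M,N\in\PP$, (P1) gives
\begin{equation}
\label{EqFree}
\T_M\RT_N=N^\sharp(V)\otimes M(W)\otimes\OO(V,W).
\end{equation}

\section{The strong Heisenberg categorification}
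\label{SecStrong}

We first recall the relevant monoidal categories. We then prove a Leibniz rule and a duality for $I^{(r)}$, from which the action follows.

\subsection{Definition of the Heisenberg categories}

Let $A$ be a commutative, evenly graded Frobenius algebra, with trace $\tr$ supported in the top degree $\delta$. Sums over $b$ run through a homogeneous basis of $A$, and $b^\vee$ denotes the dual basis. The following is the category of central charge $-1$ in \cite[Definition 1.1]{Sa}.

\begin{definition}
The graded monoidal category $\Heis(A)$ is generated by objects $F,E$ and by morphisms
$$\tau:FF\to FF,\qquad \eta:1\to EF,\qquad \epsilon:FE\to1$$
of degree zero, $x:F\to F$ of degree $\delta$, and $a:F\to F$ for $a\in A$. Put $\eta_a=Ea\circ\eta$ and $t=EF\epsilon\circ E\tau E\circ\eta FE:FE\to EF$. The relations are as follows.
\begin{enumerate}
\item[(H1)] The map $A\to\mathrm{End}(F)$ is a homomorphism of graded algebras, $\tau^2=1$, $\tau$ satisfies the braid relation, and $\tau\circ aF=Fa\circ\tau$.
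\item[(H2)] The morphisms $\eta$ and $\epsilon$ make $F$ left adjoint to $E$.
\item[(H3)] The morphism $(t,(\eta_b)_b):FE\oplus\bigoplus_b1[-\deg b]\to EF$ is invertible.
\item[(H4)] We have $x\circ a=a\circ x$ and $xF\circ\tau-\tau\circ Fx=\sum_bb^\vee F\circ Fb$.
\end{enumerate}
\end{definition}

For $A=k$ this is Khovanov's category \cite{Kh,Br}. An \emph{action} will mean a graded monoidal functor to $\KK$, where a morphism of even degree $i$ is a map $\Phi\to\Psi[i]$. Since all degrees are even, no signs occur.

Given (H3), there is a unique $\epsilon':EF\to1$ of degree $-\delta$ such that
\begin{equation}
\label{EqEpsPrime}
\epsilon'\circ t=0,\qquad \epsilon'\circ\eta_a=\tr(a).
\end{equation}
Proposition \ref{PropDot} shows that, to construct an action, it suffices to check (H1)--(H3) and that $\epsilon'$ is the counit of an adjunction. We write $\eta':1\to FE$ for the unit of that adjunction.

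Suppose that $\Phi$ is equipped with isomorphisms $\zeta_F:\Phi F\to F\Phi$ and $\zeta_E:\Phi E\to E\Phi$. They induce $\zeta_Q:\Phi Q\to Q\Phi$ for every word $Q$ in $F$ and $E$. We say that $\Phi$ \emph{respects} $f:Q\to Q'$ if
$$f\Phi\circ\zeta_Q=\zeta_{Q'}\circ\Phi f.$$
Two actions \emph{commute} if there are isomorphisms $Q'Q\cong QQ'$, for $Q$ a generating object of the first and $Q'$ a generating object of the second, under which the generating objects of each action respect all morphisms of the other.

\subsection{Preparatory lemmas}

Fix $r\geq0$ and put $J=I^{(r)}$, $\F_r=\T_J$ and $\E_r=\RT_J$. Let $\eta,\epsilon$ be the unit and counit of this adjunction. By (P4), $A_r$ is a Frobenius algebra with top degree $\delta=2(p^r-1)$. Its trace is the coefficient of $\prod_iy_i^{p-1}$.

For a complex of bifunctors $C$ put $h(C)(V)=\RHom_\PP(J,C(V,\cdot))$. Then $h$ is right adjoint to $\cdot\boxtimes J$, and we have $\F_r=\nabla(\cdot\boxtimes J)$ and $\E_r=h\Delta$.

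\begin{lemma}
\label{LemLeibniz}
For $M,N\in D^b(\PP)$, the maps adjoint to $\epsilon_M\otimes1$ and $1\otimes\epsilon_N$ (after reordering the tensor factors) form an isomorphism
$$(\E_rM\otimes N)\oplus(M\otimes\E_rN)\longrightarrow\E_r(M\otimes N).$$
\end{lemma}

\begin{proof}
Write $\Delta M=M(V)\oplus M^+$, where $M^+$ is the part of positive degree in $W$, and likewise for $N$. Then $\Delta(M\otimes N)$ is the direct sum of
$$M(V)\otimes N(V),\qquad M^+\otimes N(V),\qquad M(V)\otimes N^+,\qquad M^+\otimes N^+ .$$
The functor $h$ kills the first summand for degree reasons, and it kills the last by (P4). It sends the other two to $\E_rM\otimes N$ and $M\otimes\E_rN$. Now $\epsilon$ is the counit for $h$ followed by the map induced by addition $V\oplus V\to V$. Addition restricts to the identity on the first summand $V$. So the inclusions of the two middle summands induce the stated maps.
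\end{proof}

The next lemma is due to Cha\l upnik \cite[Proposition 2.3]{Ch2}. We include a short proof.

\begin{lemma}
\label{LemSerre}
For every $M\in D^b(\PP)$, composition followed by the trace is a perfect pairing $\Hom(J,M)\times\Hom(M,J[\delta])\to k$.
\end{lemma}

\begin{proof}
Let $\mathsf S$ be the Serre functor of $D^b(\PP_{p^r})$, so that $\Hom(M,\mathsf SJ)=\Hom(J,M)^*$. The trace defines a map $u:J[\delta]\to\mathsf SJ$, and we must show that $u$ is invertible. If $\lambda$ has at least two nonzero parts, then $\Ext^*(J,\Gamma^\lambda)=0$ by (P4). So the cohomology of $\mathsf SJ$ has no such weight $\lambda$, and all its composition factors are isomorphic to $L_{(p^r)}=J$. The cone of $u$ therefore lies in the triangulated subcategory generated by $J$. Since the trace form on $A_r$ is nondegenerate, $\Hom(J[i],u)$ is bijective for every $i$. Hence the cone is zero.
\end{proof}

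The functor $M\mapsto\T_M$ is monoidal. So the flip of $J\otimes J$ defines $\tau$, and the elements of $A_r$ define graded endomorphisms of $\F_r$. Relations (H1) and (H2) hold.

\begin{lemma}
\label{LemSecond}
These data satisfy (H3), and $\epsilon'$ is the counit of an adjunction in $\KK$.
\end{lemma}

\begin{proof}
Both claims can be checked on objects. For the second, this is because $\F_r$ has a left adjoint in $\KK$, and the claim is that the map from $\E_r[\delta]$ to this adjoint induced by $\epsilon'$ is invertible.

Take $N=J$ in Lemma \ref{LemLeibniz}. The first component is $t$. We have $\Delta J=J(V)\oplus J(W)$, so $\E_rJ$ is the complex of constant functors $\RHom(J,J)=\bigoplus_bk[-\deg b]$. The summand indexed by $b$ is adjoint to $b:J[-\deg b]\to J$. Hence the second component is $(\eta_b)_b$, which proves (H3).

The proof of Lemma \ref{LemLeibniz} also shows that $\epsilon'_N=(1\otimes\tr)\circ h(\pi)$, where $\pi:\Delta(N\otimes J)\to N\boxtimes J$ is the projection. This projection is the counit of $\Delta\nabla$. Consequently the map
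$$\Hom(M,\F_rN)\to\Hom(\E_rM,N[-\delta]),\qquad f\mapsto\epsilon'_N\circ\E_rf,$$
is the adjunction bijection $\Hom(M,\F_rN)\cong\Hom(\Delta M,N\boxtimes J)$ followed by the case $C=\Delta M$ of
$$\Hom(C,N\boxtimes J)\to\Hom(hC,N[-\delta]),\qquad g\mapsto(1\otimes\tr)\circ h(g).$$
The last map is a morphism of cohomological functors of $C$. For $C=M_1\boxtimes M_2$ it is bijective by the K\"unneth formula and Lemma \ref{LemSerre}. Such objects generate $D^b(\PP^{[2]})$, so it is bijective for all $C$.
\end{proof}

\subsection{The actions on $D^b(\PP)$}

\begin{theorem}
\label{ThmStrong}
\begin{enumerate}
\item For every $r\geq0$ there is an action $\Omega_r:\Heis(A_r)\to\KK$ with $F\mapsto\T_{I^{(r)}}$ and $E\mapsto\RT_{I^{(r)}}$.
\item The actions $\Omega_r$ and $\Omega_q$ commute whenever $r\neq q$.
\item Consider the summands of $\F_r^n$ and $\E_r^n$ cut out by idempotents of $k\mathfrak S_n$, for $r\geq1$ and $n\geq0$. Their classes generate the algebra $H^{(1)}$ of operators on $B$.
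\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{LemSecond} and Proposition \ref{PropDot}.

For (2), note that $\E_rI^{(q)}=\RHom(I^{(r)},I^{(q)})=0$. By Lemma \ref{LemLeibniz}, the mate $\F_q\E_r\to\E_r\F_q$ of the flip is invertible, and so is $\F_r\E_q\to\E_q\F_r$. We take as our four isomorphisms the flip $\F_q\F_r\cong\F_r\F_q$, these two mates, and the isomorphism $\E_q\E_r\cong\E_r\E_q$ obtained from the flip by passing to right adjoints. This system is symmetric in $r$ and $q$.

By construction, $\F_q$ respects the morphisms $\tau$, $a$ and $\eta$ of $\Omega_r$. For $Q=\F_r$ or $\E_r$, the chosen map $Q\E_q\to\E_qQ$ is the mate of $\F_qQ\to Q\F_q$ under the adjunction $(\F_q,\E_q)$. Taking mates is natural in $Q$ and compatible with products, so $\E_q$ respects the same morphisms. By Lemma \ref{LemRespect}, $\F_q$ and $\E_q$ respect all morphisms of $\Omega_r$. Symmetry completes the proof of (2).

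The summands in (3) are $\T_{Y^{(r)}}$ and $\RT_{Y^{(r)}}$, where $Y$ is a summand of $\otimes^n$. By (P2) and (P3), the classes $[Y]$ span the orthogonal complement of the classes of the nonrestricted simples. By (P2), the latter span the ideal generated by $\mathsf p_p,\mathsf p_{2p},\dots$. So the $[Y]$ span $\mathbb C[\mathsf p_m:p\nmid m]$, and the $[Y^{(r)}]$ span $\mathbb C[\mathsf p_{mp^r}:p\nmid m]$. As $r\geq1$ varies, these algebras generate $B^{(1)}$.
\end{proof}

\begin{remark}
\label{RemZero}
For $r=0$, the morphisms $\eta,\epsilon,\eta',\epsilon'$ are those called $\eta_2,\epsilon_2,\eta_1,\epsilon_1$ in \cite[\S6.2]{HY}, and $\Omega_0$ is the action of \cite[Proposition 7.7]{HY}. The $\g'$-categorification is given by two operators, $X$ on $\E$ and $\sigma$ on $\E^2$. The operator $\sigma$ exchanges the two extra basis vectors, and it is the mate of $\tau$ under either adjunction \cite[Lemmas 6.17, 6.18]{HY}.

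Let $v_i$ and $\xi_i$ be dual bases of $V$ and $V^*$. The formula for $x$ in Proposition \ref{PropDot} gives
$$x(m\otimes v)=\sum_i\big((v\otimes\xi_i)\cdot m\big)\otimes v_i\qquad\text{on }M(V)\otimes V,$$
where $v\otimes\xi_i$ acts as an element of $\mathfrak{gl}(V)$. By \cite[Proposition 9.4]{HY}, $X$ is the mate of this operator under $(\eta',\epsilon')$. So the whole $\g'$-categorification is part of $\Omega_0$, and Theorem \ref{ThmStrong} is a strong form of the $\widehat{\mathfrak{gl}}_p$-categorification of \cite[Remark 8.10]{HY}. For the general relation between Heisenberg and Kac-Moody actions see \cite{BSW}.
\end{remark}

\section{The centralizer of the $\g'$-categorification}
\label{SecCentG}

In this section we translate commutation with the $\g'$-categorification into commutative algebra, and then classify the commuting functors. From here until the Appendix, $\tau,\eta,\epsilon,\eta',\epsilon'$ refer to $\Omega_0$.

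\subsection{Morphisms of $\g'$-categorifications}

The following is \cite[Definition 6.4, Remark 6.5]{HY}, read in $\KK$.

\begin{definition}
A \emph{$\g'$-endomorphism} is a kernel $\Phi$, together with isomorphisms $\zeta_\F:\Phi\F\to\F\Phi$ and $\zeta_\E:\Phi\E\to\E\Phi$, which respects $\eta'$, $X$ and $\sigma$. A map of $\g'$-endomorphisms is a morphism of kernels compatible with $\zeta_\F$ and $\zeta_\E$.
\end{definition}

For $\Phi\in\KK^\heartsuit$, this is a left exact endomorphism of the $\g'$-categorification $\PP$ in the sense of \cite{HY}. By Remark \ref{RemZero} and Lemma \ref{LemRespect}, the triple $(\Phi,\zeta_\F,\zeta_\E)$ is a $\g'$-endomorphism if and only if it respects $\tau$ and $\eta$.

\begin{definition}
An \emph{$\OO$-module} is an object $\Phi\in\KK^\heartsuit$ with a morphism $\kappa:V\otimes W\otimes\Phi\to\Phi$ making each $\Phi(V,W)$ a module over $S(V\otimes W)$. It is \emph{balanced} if both of the maps
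\begin{align*}
\alpha&:V\otimes\Phi\to\partial_2\Phi,& v\otimes f&\mapsto(v\otimes e)f,\\
\beta&:W\otimes\Phi\to\partial_1\Phi,& w\otimes f&\mapsto(e\otimes w)f
\end{align*}
are isomorphisms.
\end{definition}

\begin{proposition}
\label{PropBalanced}
The category of left exact $\g'$-endomorphisms is equivalent to the category of balanced $\OO$-modules.
\end{proposition}

\begin{proof}
For $\Phi\in\KK^\heartsuit$, the adjunction $(\F,\E)$ gives bijections between morphisms
$$\beta:\F\Phi\to\Phi\F,\qquad\kappa:\F\Phi\E\to\Phi,\qquad\alpha:\Phi\E\to\E\Phi.$$
Explicitly, $\beta=\kappa\F\circ\F\Phi\eta$ and $\alpha=\E\kappa\circ\eta\Phi\E$. Under (\ref{EqFour}), the maps $\eta\Phi:\Phi\to\partial_2(W\otimes\Phi)$ and $\Phi\eta:\Phi\to\partial_1(V\otimes\Phi)$ both send $f$ to $e\otimes f$. For $\eta\Phi$ this is the definition of $\eta$. For $\Phi\eta$ it suffices to take $\Phi=\OO$, where it follows from the identifications preceding (\ref{EqFour}). So $\alpha$ and $\beta$ are given by the formulas in the definition above.

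Given isomorphisms $\zeta_\F$ and $\zeta_\E$, put $\beta=\zeta_\F^{-1}$. Then $\Phi$ respects $\eta$ if and only if $\zeta_\E\F\circ\Phi\eta=\E\beta\circ\eta\Phi$, that is, if and only if $\zeta_\E=\alpha$.

Next, $\Phi$ respects $\tau$ if and only if $\beta\F\circ\F\beta:\F^2\Phi\to\Phi\F^2$ commutes with $\tau$. The adjoint of this map is
$$\kappa\circ\F\kappa\E:\F^2\Phi\E^2=W^{\otimes2}\otimes V^{\otimes2}\otimes\Phi\longrightarrow\Phi.$$
On the source, $\tau$ flips the two copies of $W$, and its mate $\sigma$ flips the two copies of $V$. The condition is that the two flips have the same composite with $\kappa\circ\F\kappa\E$. This says that the elements of $V\otimes W$ act by commuting operators.

Finally, a morphism of kernels is compatible with $\alpha$ and $\beta$ exactly when it is compatible with $\kappa$.
\end{proof}

\begin{lemma}
\label{LemBalanced}
\begin{enumerate}
\item If $u$ is a map of balanced modules, then $\ker u$ and $\operatorname{coker}u$ are balanced.
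\item If $\Phi$ is balanced and $\Phi_{n-1}=0$, then $\partial_1\Phi_n=\partial_2\Phi_n=0$. (Here $\Phi_{-1}=0$.)
\item For $L\in\PP^{[2]}$, the free module $L\otimes\OO$ is balanced if and only if $\partial_1L=\partial_2L=0$. In that case the composition factors of $L$ have the form $L_\mu^{(1)}\boxtimes L_\lambda^{(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\alpha$ and $\beta$ are natural transformations between exact functors. Part (2) holds because $\partial_1\Phi_n\cong W\otimes\Phi_{n-1}$ and $\partial_2\Phi_n\cong V\otimes\Phi_{n-1}$. For (3), we have
$$\partial_i(L\otimes\OO)=(\partial_iL\otimes\OO)\oplus(L\otimes\partial_i\OO),$$
and $\alpha$ and $\beta$ are isomorphisms onto the second summand. The last assertion follows from Lemma \ref{LemTwist} and the exactness of $\partial_i$.
\end{proof}

\subsection{Classification}

\begin{theorem}
\label{ThmCentG}
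For all twists $M$ and $N$, the kernel $\T_M\RT_N$ is a $\g'$-endomorphism. Conversely, let $\Phi$ be any $\g'$-endomorphism and let $d\geq0$. Then the image of $\Phi$ in $\KK_{\leq d}$ lies in the triangulated subcategory generated by these kernels $\T_M\RT_N$. No direct summands are needed.
\end{theorem}

\begin{proof}
The first claim follows from (\ref{EqFree}), Lemma \ref{LemBalanced}(3) and Proposition \ref{PropBalanced}.

Let $\mathcal H_d\subset\KK_{\leq d}$ be the triangulated subcategory in question. By (\ref{EqFour}), composition with $\E$ or $\F$ on either side is an exact operation on bifunctors. So it commutes with taking cohomology, naturally with respect to $\tau$ and $\eta$. Each $H^i(\Phi)\in\KK^\heartsuit$ is therefore a $\g'$-endomorphism. Only finitely many of them are nonzero in degrees at most $d$. By the truncation triangles, we may assume that $\Phi$ is a balanced module.

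We prove by descending induction on $n$ that a balanced module $\Phi$ vanishing in degrees less than $n$ has image in $\mathcal H_d$. This is clear for $n>d$. In general put $L=\Phi_n$. By Lemma \ref{LemBalanced}, $L\otimes\OO$ is balanced and has a finite filtration with quotients $(L_\mu^{(1)}\boxtimes L_\lambda^{(1)})\otimes\OO$. By (\ref{EqFree}) it lies in $\mathcal H_d$. The multiplication map
$$u:L\otimes\OO\to\Phi$$
is an isomorphism in degrees at most $n$. So $\ker u$ and $\operatorname{coker}u$ are balanced modules vanishing in those degrees, and they lie in $\mathcal H_d$ by induction. Hence so does $\Phi$.
\end{proof}

\begin{corollary}
\label{CorK}
The operators induced on $B_\Z$ by $\g'$-endomorphisms are exactly the endomorphisms of $B_\Z$ commuting with $\g'$.
\end{corollary}

\begin{proof}
By the theorem, $[\Phi]$ agrees with an element of $H^{(1)}$ in any bounded range of degrees, so it commutes with $\g'$. Conversely, each sum in Lemma \ref{LemClassical} is the class of a direct sum of shifts of kernels $\T_M\RT_N$, with $M$ and $N$ twists of Schur functors. Only finitely many summands are nonzero in each degree.
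\end{proof}

Since the sums in Lemma \ref{LemClassical} can be infinite, the restriction to bounded degrees in Theorem \ref{ThmCentG} cannot be removed.

\begin{corollary}
\label{CorExact}
The assignment $M\mapsto\T_{M^{(1)}}$ is an equivalence from $\PP$ to the category of exact endomorphisms of the $\g'$-categorification $\PP$.
\end{corollary}

\begin{proof}
Let $\Phi$ be exact and put $N=\Phi(k)=\Phi_0$. Then $N$ is a twist, by Lemmas \ref{LemBalanced}(2) and \ref{LemTwist}. Multiplication $N\otimes\OO\to\Phi$ is a map of $\g'$-endomorphisms $\T_N\to\Phi$. It is invertible on $k$, and hence on $\F^n(k)=\otimes^n$. Each $\bigotimes_iS^{\lambda_i}$ is the cokernel of a map between sums of tensor powers. By exactness, our map is invertible on injectives, and therefore on all objects. Finally, $\Hom_\OO(N\otimes\OO,N'\otimes\OO)=\Hom_\PP(N,N')$, and the Frobenius twist is fully faithful.
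\end{proof}

Let $\overline\OO$ be the quotient of $\OO$ by the $p$-th powers of the elements of $V\otimes W$.

\begin{corollary}
\label{CorSimple}
The left exact $\g'$-endomorphisms form an abelian category. Its simple objects are the pairwise nonisomorphic modules $(L_\mu^{(1)}\boxtimes L_\lambda^{(1)})\otimes\overline\OO$.
\end{corollary}

\begin{proof}
The category is abelian by Lemma \ref{LemBalanced}(1). Let $L=L_\mu^{(1)}\boxtimes L_\lambda^{(1)}$. The module $L\otimes\overline\OO$ is the cokernel of $L\otimes V^{(1)}\otimes W^{(1)}\otimes\OO\to L\otimes\OO$, so it is balanced. It determines $L$, which is its lowest component.

Let $\Psi$ be a nonzero balanced submodule with lowest component $\Psi_n$, and let $f\in\Psi_n(V,W)$. Choose bases $v_i$ and $w_j$, and put $z_{ij}=v_i\otimes w_j$. Apply to $f$ the substitution $v_i\mapsto v_i+e$, for a single $i$, and take the part of weight one in $e$. Since $\partial_1L=0$, the result is $\beta(\sum_jw_j\otimes\partial f/\partial z_{ij})$. It vanishes because $\partial_1\Psi_n=0$. So all partial derivatives of $f$ vanish, which in $L\otimes\overline\OO$ forces $f\in L\otimes1$. Thus $\Psi$ contains $L$ and is the whole module.

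Conversely, a simple balanced module is a quotient of $L\otimes\OO$, where $L$ is a simple subobject of its lowest component. A proper submodule of $L\otimes\OO$ has zero component in the degree of $L$. So $L\otimes\OO$ has only one simple quotient, namely $L\otimes\overline\OO$.
\end{proof}

\section{The centralizer of the twisted Heisenberg action}
\label{SecCentH}

We turn to the other half of the double centralizer theorem. The functors $\RT_N$ are not exact, so we can no longer pass to cohomology. Instead we approximate the identity by kernels whose values are built from twists.

Call a kernel $\Theta$ \emph{twisted} if $\E\Theta=0$. By Lemma \ref{LemTwist}, this means that the cohomology of $\Theta(V,\cdot)$ consists of twists for every $V$.

\begin{definition}
\label{DefCommute}
A kernel $\Phi$ \emph{commutes with the twisted Heisenberg action} if the following hold for every $Z\in D^b(\PP)$.
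\begin{enumerate}
\item[(a)] For every twisted kernel $\Theta$, we have $\Phi\T_Z\Theta\cong\T_{\Phi(Z)}\Theta$ in $\KK$.
\item[(b)] For every twist $N$, we have $\RT_N\Phi(Z)\cong\Phi\RT_N(Z)$.
\end{enumerate}
\end{definition}

Condition (a) is the relation $\Phi(Z\otimes N)\cong\Phi(Z)\otimes N$, where $N=\Theta(V,\cdot)$ is allowed to depend on a parameter $V$. It holds whenever this relation is natural in $N$ at the level of complexes. We impose no compatibility among the isomorphisms.

\subsection{Preparatory lemmas}

Let $\mathcal S\subset D^b(\PP)$ be the thick subcategory generated by the tensor powers $\otimes^n$.

\begin{lemma}
\label{LemVacuum}
Let $Z\in D^b(\PP)$. If $\RT_N(Z)=0$ for all homogeneous twists $N$ of positive degree, then $Z\in\mathcal S$.
\end{lemma}

\begin{proof}
A nonrestricted simple has the form $L_\lambda\otimes L_\mu^{(1)}$ with $\mu\neq\emptyset$, and
$$\RHom(L_\lambda\otimes L_\mu^{(1)},Z)=\RHom(L_\lambda,\RT_{L_\mu^{(1)}}Z)=0.$$
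So the minimal injective resolution of $Z$, which is bounded, involves only injective hulls of restricted simples. Now apply (P2).
\end{proof}

\begin{lemma}
\label{LemApprox}
Fix $d$. There are objects $\Theta_n,\Psi_m\in\KK_d$ and maps $\Theta_n\to\Psi_m\to\OO_d$, for $n\geq m\geq0$, with the following properties.
\begin{enumerate}
\item The kernel $\Theta_n$ is twisted, and the composite $\Theta_n\to\OO_d$ does not depend on $m$.
\item The cone of $\Psi_m\to\OO_d$ lies in the triangulated subcategory generated by the $(\F^a\E^a)_d$ with $a\geq1$.
\item The cone of $\Theta_n\to\Psi_m$ has cohomology only in degrees at least $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the degree $d$ part of the cobar complex
$$\OO\to\F\E\to(\F\E)^2\to\cdots,$$
with $(\F\E)^i$ in cohomological degree $i$ and differential $\sum_j(-1)^j(\F\E)^j\eta'(\F\E)^{i-j}$. The maps $\epsilon'\E(\F\E)^i$ form a contracting homotopy of $\E\Pi$. So $\E$ kills the cohomology of $\Pi$.

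Let $\Theta_n\subset\Pi$ be the canonical truncation in degrees at most $n$. Let $\Psi_m$ be the quotient of $\Pi$ by its terms in degrees greater than $m$. Then $\Psi_0=\OO_d$, and (1) is clear. The map $\Theta_n\to\Psi_m$ is bijective on $H^i$ for $i<m$ and injective on $H^m$, which gives (3). Finally, since $\E\F\cong\F\E\oplus\OO$, each $(\F\E)^i$ with $i\geq1$ is a direct sum of kernels $\F^a\E^a$ with $1\leq a\leq i$. This gives (2).
\end{proof}

\subsection{Classification}

\begin{theorem}
\label{ThmCentH}
The kernels $\F^a\E^b$ commute with the twisted Heisenberg action. Conversely, let $\Phi$ be any kernel commuting with the twisted Heisenberg action and let $d\geq0$. Then the image of $\Phi$ in $\KK_{\leq d}$ lies in the thick subcategory generated by the $\F^a\E^b$.
\end{theorem}

\begin{proof}
Conditions (a) and (b) are preserved by composition of kernels. The kernels $\E$ and $\F$ satisfy (b) by the first part of Theorem \ref{ThmCentG}. Condition (a) is clear for $\F$, and for $\E$ it follows from $\E\T_Z\Theta\cong\T_{\E Z}\Theta\oplus\T_Z\E\Theta$. This proves the first claim.

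Let $\UU_d\subset\KK_d$ be the thick subcategory generated by the $(\F^a\E^b)_d$. Since $\KK_{\leq d}$ is a finite product, it suffices to prove that $\Phi_d\in\UU_d$ for every $d$. We use induction on $d$, for all $\Phi$ at once.

\emph{Step 1: two families of objects in $\UU_d$.} Let $1\leq a\leq d$. The kernel $\Phi\F^a$ commutes with the twisted Heisenberg action, so $(\Phi\F^a)_{d-a}\in\UU_{d-a}$ by induction. Hence $(\Phi\F^a\E^a)_d\in\UU_d$. For $a>d$ this kernel is zero. By Lemma \ref{LemApprox}(2), the maps
$$\pi_n:\Phi\Psi_n\to\Phi_d$$
have cones in $\UU_d$.

Put $Z=\Phi(k)$. By (b) and Lemma \ref{LemVacuum}, $Z\in\mathcal S$. So $\T_Z$ lies in the thick subcategory generated by the powers of $\F$. By Lemma \ref{LemApprox}(2), $\T_Z\Psi_m\in\UU_d$ for all $m$.

\emph{Step 2: choice of $m$ and $n$.} Let $C$ range over bounded complexes of bifunctors of bidegree $(d,d)$. A fixed kernel lowers the cohomological degrees of such complexes by a bounded amount. A fixed object of $\KK_d$ is isomorphic to a bounded complex of injectives. We can therefore choose $m$ such that
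\begin{equation}
\label{EqVan1}
\Hom(\T_ZC,\Phi_d[1])=0
\end{equation}
whenever the cohomology of $C$ lies in degrees at least $m$. Put $Y=\T_Z\Psi_m\in\UU_d$. Then choose $n\geq m$ such that
\begin{equation}
\label{EqVan2}
\Hom(\Phi C,Y[1])=0=\Hom(\Phi C,\Phi_d)
\end{equation}
whenever the cohomology of $C$ lies in degrees at least $n$.

\emph{Step 3: $\pi_n$ factors through $Y$.} Condition (a), applied to the object $k$, gives an isomorphism $\theta:\Phi\Theta_n\to\T_Z\Theta_n$. Let
$$\iota:\Phi\Theta_n\to\Phi\Psi_n,\qquad \jmath:\T_Z\Theta_n\to Y$$
be the maps induced by those of Lemma \ref{LemApprox}. By Lemma \ref{LemApprox}(3) and (\ref{EqVan1}), the map $\pi_n\iota\theta^{-1}:\T_Z\Theta_n\to\Phi_d$ extends along $\jmath$. So there is $g:Y\to\Phi_d$ with $g\jmath\theta=\pi_n\iota$. By the first equality in (\ref{EqVan2}), $\jmath\theta$ extends along $\iota$. So there is $f:\Phi\Psi_n\to Y$ with $f\iota=\jmath\theta$.

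Now $(\pi_n-gf)\iota=0$, so $\pi_n-gf$ factors through the cone of $\iota$. By the second equality in (\ref{EqVan2}), $\pi_n=gf$.

In the Verdier quotient $\KK_d/\UU_d$, the map $\pi_n$ is invertible by Step 1 and zero by Step 3. So $\Phi_d$ vanishes in the quotient. Since $\UU_d$ is thick, $\Phi_d\in\UU_d$.
\end{proof}

\begin{remark}
Theorems \ref{ThmCentG} and \ref{ThmCentH} say that, in every $\KK_{\leq d}$, each of the two families $\T_M\RT_N$ and $\F^a\E^b$ generates the same thick subcategory as the centralizer of the other action. The cones here are formed among kernels. We make no claim about triangulated functors that are not given by kernels.
\end{remark}

\section{Appendix}

Here we prove the two formal statements used above. We work in an evenly graded monoidal category, with objects $F,E$ and morphisms satisfying (H1)--(H3). We assume that the morphism $\epsilon'$ of (\ref{EqEpsPrime}) is the counit of an adjunction with unit $\eta'$.

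\subsection{Construction of the operator $x$}

The next result is the curl computation of \cite{Kh,RS}, arranged for our hypotheses.

\begin{proposition}
\label{PropDot}
The morphism $x=F\epsilon\circ\tau E\circ F\eta'$ satisfies (H4).
\end{proposition}

\begin{proof}
Let $a^R:E\to E$ be the mate of $a\in A$ under $(\eta,\epsilon)$. Relations (H1) and (H2) give
\begin{gather}
\epsilon F\circ Ft=F\epsilon\circ\tau E,\qquad tF\circ F\eta=E\tau\circ\eta F,\label{EqPitch}\\
E\tau\circ tF\circ Ft=tF\circ Ft\circ\tau E,\label{EqBraid}\\
Ea\circ t=t\circ aE,\qquad a^RF\circ t=t\circ Fa^R.\label{EqSlide}
\end{gather}
Here (\ref{EqBraid}) is a mate of the braid relation.

The maps $\epsilon'\circ a^RF$ and $\epsilon'\circ Ea$ both vanish on $t$, by (\ref{EqSlide}), and both send $\eta_b$ to $\tr(ab)$. By (H3) they are equal, and hence $Fa^R\circ\eta'=aE\circ\eta'$. Therefore
$$x\circ a=F\epsilon\circ FbE\big|_{b=a}\circ\tau E\circ F\eta'=F\epsilon\circ\tau E\circ FFa^R\circ F\eta'=F\epsilon\circ\tau E\circ FaE\circ F\eta'=a\circ x.$$

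Put $t'=\epsilon'FE\circ E\tau E\circ EF\eta':EF\to FE$. We claim that
\begin{equation}
\label{EqTprime}
t'\circ\eta_a=0,\qquad t'\circ t=1.
\end{equation}
Apply the adjunction bijection $g\mapsto F\epsilon'\circ gF$, which sends $t'$ to $\epsilon'F\circ E\tau$. By (\ref{EqPitch}), it sends $t'\circ\eta_a$ to
$$\epsilon'F\circ E\tau\circ\eta_aF=a\circ\epsilon'F\circ tF\circ F\eta=0.$$
The second equation of (\ref{EqTprime}) becomes $\epsilon'F\circ E\tau\circ tF=F\epsilon'$. By (H3), it suffices to check this after composing with $Ft$ and with each $F\eta_a$. With $Ft$, both sides give zero, by (\ref{EqBraid}). With $F\eta_a$, the left side gives
$$\epsilon'F\circ E\tau\circ EFa\circ E\tau\circ\eta F=\epsilon'F\circ\eta_aF=\tr(a),$$
and so does the right side. This proves (\ref{EqTprime}).

It follows that $1_{EF}=t\circ t'+\sum_b\eta_b\circ\epsilon'\circ Eb^\vee$, since the two sides agree on $t$ and on every $\eta_a$. Under the bijection $g\mapsto\epsilon'EF\circ Eg$, this identity is the image of
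$$\eta'F=Ft\circ\tau E\circ F\eta'+\sum_bF\eta_b\circ b^\vee.$$
Substitute this into $xF=F\epsilon F\circ\tau EF\circ F\eta'F$. By (\ref{EqPitch}) and the braid relation, the first term contributes
$$FF\epsilon\circ F\tau E\circ\tau FE\circ F\tau E\circ FF\eta'=\tau\circ Fx\circ\tau.$$
Since $\epsilon F\circ F\eta_b=b$, the second term contributes $\sum_bFb\circ\tau\circ Fb^\vee$. Composing on the right with $\tau$ gives $xF\circ\tau=\tau\circ Fx+\sum_bb^\vee F\circ Fb$.
\end{proof}

\subsection{Adjunctions and commutation}

\begin{lemma}
\label{LemRespect}
Let $\Phi$ be equipped with isomorphisms $\zeta_F$ and $\zeta_E$.
\begin{enumerate}
\item For either adjunction, $\Phi$ respects the unit if and only if it respects the counit. In that case it respects a morphism if and only if it respects its mate.
\item If $\Phi$ respects $\tau$, $\eta$ and all $a\in A$, then it respects $\epsilon$, $\eta'$, $\epsilon'$ and $x$.
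\item If $A=k$ and $\Phi$ respects $\tau$ and $\eta'$, then it respects $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphisms respected by $\Phi$ are closed under products, composites, linear combinations, and inverses of matrices.

For (1), respecting the unit and respecting the counit both say that the isomorphism $\zeta$ of the right adjoint is the mate of the inverse of the isomorphism $\zeta$ of the left adjoint (compare \cite[Lemma 5.3]{CR}). Mates are built from units and counits, which gives the second assertion.

In (2), $\Phi$ respects $\epsilon$ by (1). So it respects the matrix in (H3) and its inverse, and therefore $\epsilon'$. By (1) it respects $\eta'$, and hence $x$.

In (3), $\Phi$ respects $\epsilon'$ and $t'$. By (\ref{EqEpsPrime}) and (\ref{EqTprime}), the matrix $(t',\epsilon')$ is inverse to $(t,\eta)$. So $\Phi$ respects $\eta$.
\end{proof}

\end{document}
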